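\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The linearized degree-one vortex without symmetry]{On the linearized Gross-Pitaevskii flow at the degree-one vortex: exact growth and spectral theory without symmetry}
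\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linearization $\bfL$ of the Gross-Pitaevskii equation at the degree-one Ginzburg-Landau vortex, acting on arbitrary perturbations in $L^2(\R^2)$. We prove that $\|e^{t\bfL}\|=|t|+\sqrt{1+t^2}$ for every $t$, that there are no embedded eigenvalues in any angular sector, and that the spectrum is absolutely continuous. We construct the spectral projections at all energies, with optimal bounds, which settles a question of L\"uhrmann, Schlag and Shahshahani. Finally, we show that localized data orthogonal to the equivariant class converge uniformly to an explicit translation mode. The upper bound on $\|e^{t\bfL}\|$ follows from a sharp inequality for general nonnegative quadratic Hamiltonians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gross-Pitaevskii equation
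\begin{equation}\label{eq:GP}
i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad (t,x)\in\R\times\R^2,
\end{equation}
has a stationary solution $V=\rho(r)e^{i\theta}$, the Ginzburg-Landau vortex of degree one. Its profile is the increasing solution of
\begin{equation}\label{eq:rho}
\rho''+r^{-1}\rho'-r^{-2}\rho+(1-\rho^2)\rho=0,\qquad \rho(0)=0,\quad\rho(\infty)=1.
\end{equation}
By \cite{CEQ,HH}, the vortex is smooth, $0<\rho<1$ on $(0,\infty)$, and
\begin{equation}\label{eq:rhoasy}
1-\rho^2=r^{-2}+\calO(r^{-4}),\qquad \rho'=\calO(r^{-3})\qquad\text{as }r\to\infty.
\end{equation}
It is orbitally stable \cite{GPS}. With a view to its asymptotic stability, L\"uhrmann-Schlag-Shahshahani \cite{LSS} and Collot-Germain-Pacherie \cite{CGP} analyzed the linearized flow on equivariant perturbations. Here we treat all perturbations, and we replace the bounds of \cite{LSS} by exact values.

\subsection{The linearized equation without symmetry}
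Identify the target $\C$ with $\R^2$, so that $V=\rho\,e_r$ in the polar frame $e_r,e_\theta$. Linearizing \eqref{eq:GP} at $V$ gives $\partial_tu=\bfL u$, where
\[
\bfL:=\bfJ S,\qquad \bfJ:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad Su:=-\Delta u-(1-\rho^2)u+2(V\cdot u)V.
\]
We complexify and let $\bfL$ act on $X:=L^2(\R^2;\C^2)$ with domain $H^2$. Both $S$ and $\bfJ$ commute with the action of rotations on vector fields. They are therefore reduced by the decomposition
\[
X=\bigoplus_{m\in\Z}X_m,\qquad X_m:=\bigl\{u\in X: u=e^{im\theta}\bigl(p(r)e_r+iq(r)e_\theta\bigr)\bigr\}.
\]
The equivariant perturbations form the sector $X_0$. The operator $\mathcal L$ of \cite{LSS} is the restriction of $\bfL$ to $X_0$, conjugated by $r^{1/2}$. We write $X_\perp:=X\ominus X_0$.

\subsection{Main results}
The main theorem of \cite{LSS} states that $\spec(i\mathcal L)=\R$ and $c\jap t\le\|e^{t\mathcal L}\|\le e^{t}$ for $t\ge0$. It also bounds the part of the evolution at small energies by $C\jap t$, and by a constant if a neighborhood of zero energy is removed. The localization to an interval $I$ of energies is based on the Stone-type integrals
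\begin{equation}\label{eq:stone}
P_I(\varepsilon):=\frac1{2\pi i}\int_I\bigl[(i\bfL-\lambda-i\varepsilon)^{-1}-(i\bfL-\lambda+i\varepsilon)^{-1}\bigr]\ud\lambda .
\end{equation}
Whether they converge strongly as $\varepsilon\to0+$ is posed as a question in \cite[Appendix B]{LSS}. To state our first result, set
\[
\Gamma(\delta):=\frac{1+\sqrt{1+\delta^2}}{\delta},\qquad\delta>0.
\]

\begin{thm}\label{thm:main}
The following statements hold on $X$, and also on each sector $X_m$.
\begin{enumerate}
\item[(i)] $\spec(i\bfL)=\R$, and $\bfL$ has no eigenvalues.
\item[(ii)] For every $t\in\R$,
\begin{equation}\label{eq:exact}
\|e^{t\bfL}\|=|t|+\sqrt{1+t^2}.
\end{equation}
\item[(iii)] Let $I$ be a bounded interval of positive length. The strong limit $P_I$ of $P_I(\varepsilon)$ exists if and only if $0$ is not an endpoint of $I$. These limits belong to a family of bounded projections $P_E$ commuting with $e^{t\bfL}$, indexed by the Borel sets $E\subset\R$ with $0\notin\partial E$. One has $P_EP_{E'}=P_{E\cap E'}$ and $P_E+P_{\R\setminus E}=1$, and $P_E=0$ if $E$ has Lebesgue measure zero.
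\item[(iv)] If $\delta:=\dist(0,E)>0$, then
\begin{equation}\label{eq:away}
\sup_{t\in\R}\|e^{t\bfL}P_E\|\le\Gamma(\delta),
\end{equation}
with equality whenever $E\supset\{\delta<|\lambda|<\delta'\}$ for some $\delta'>\delta$. If $E$ is an interval of positive length at distance $\delta>0$ from the origin, then
\begin{equation}\label{eq:onesided}
\|P_E\|\ge\delta^{-1}\sqrt{1+\delta^2}.
\end{equation}
\end{enumerate}
\end{thm}

It follows from \eqref{eq:exact} and \eqref{eq:away} that $\|e^{t\bfL}P_E\|$ differs from $|t|+\sqrt{1+t^2}$ by at most $\Gamma(\delta)$ whenever $E\supset(-\delta,\delta)$.

The estimate $\|e^{t\mathcal L}P_I\|\le C\jap t$ is stated in \cite{LSS} with one constant for all intervals $I\subset[-\delta_0,\delta_0]$. Its proof is written for $I=[-\delta_0,\delta_0]$ and uses a cancellation between $\lambda$ and $-\lambda$. Some restriction on $I$ is necessary, as \eqref{eq:onesided} shows for $I=[\delta,\delta_0]$ with $\delta\to0$. For symmetric intervals the constant is uniform, see Remark~\ref{rem:symmetric}.

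Our second result concerns localized data. If $\jap rf\in X$, define
\begin{equation}\label{eq:a}
a(f):=\frac1\pi\Bigl(-\int_{\R^2}\bfJ f\cdot\partial_2V\ud x,\ \int_{\R^2}\bfJ f\cdot\partial_1V\ud x\Bigr)\in\C^2.
\end{equation}

\begin{thm}\label{thm:local}
Let $f\in H^2\cap X_\perp$ with $\jap rf\in X$. Then
\begin{gather}
\lim_{t\to\pm\infty}\bigl\|e^{t\bfL}f-a(f)\cdot\nabla V\bigr\|_{L^\infty(\R^2)}=0,\label{eq:conv}\\
\|e^{t\bfL}f\|\lesssim\|\jap rf\|+|a(f)|\sqrt{\log(2+|t|)},\label{eq:logup}\\
\liminf_{T\to\infty}\frac1{T\sqrt{\log T}}\int_0^T\|e^{t\bfL}f\|\ud t\ge\frac{\sqrt\pi}2|a(f)|.\label{eq:loglow}
\end{gather}
In particular, the solution is bounded in $L^2$ if and only if $a(f)=0$.
\end{thm}

The remaining sector is covered by \cite[Theorem 1.1]{CGP}: for $f\in X_0$, $s>1$ and $t\ge2$,
\[
\|e^{t\bfL}f\|_{L^\infty}\lesssim_s t^{-2/3}\|\jap r^sf\|,\qquad \|e^{t\bfL}f\|\lesssim_s\|\jap r^sf\|+\Bigl|\int f\cdot V\ud x\Bigr|\sqrt{\log t}.
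\]
Since $a$ vanishes on $X_0$, the two results together give \eqref{eq:conv} as $t\to+\infty$ for every $f\in H^2$ with $\jap r^sf\in X$, $s>1$. In this sense the vortex is linearly asymptotically stable without symmetry. We do not obtain a rate in \eqref{eq:conv}, and we make no claim about the nonlinear problem.

\subsection{Proof ideas and discussion}

\subsubsection{The exact norm}
Split $S$ into a part $S_0$ that commutes with $\bfJ$ and a part $B$ that anticommutes with it. Only $B$ changes the norm of a solution, and $\|B\|=1$, so Gronwall's inequality gives the bound $e^{|t|}$. To improve on it, we change the symplectic frame along the Brockett-Wegner flow \cite{Br,We}, whose bosonic version was studied by Bach-Bru \cite{BB}. The positivity of $S$ forces $\|B\|\le(1+2y)^{-1}$ at flow time $y$. Letting the frame vary with the physical time $x$, we find that $\log\|e^{t\bfL}\|$ is at most the length of any path from $(0,0)$ to $(t,0)$ in the metric
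\[
(1+2y)^{-2}(\mathrm dx^2+\mathrm dy^2),\qquad y\ge0.
\]
This is a hyperbolic metric, as in Ahlfors' form of the Schwarz lemma \cite{Ah}, and the geodesic has length $\operatorname{arsinh}|t|$. Long waves far from the vortex attain the bound in the limit.

\subsubsection{Spectral projections}
We intertwine $i\bfL$ with the selfadjoint operator $A=S^{1/2}i\bfJ S^{1/2}$. This device is familiar from the diagonalization of bosonic Hamiltonians \cite{NNS}, and the existence of spectral projections away from zero belongs to the theory of definitizable operators in Krein spaces \cite{La,Cu}. We give a direct construction based on the inequality $S\le1+\sqrt{1+A^2}$, which produces the optimal constant $\Gamma$.

\subsubsection{Embedded eigenvalues}
In the sector $X_m$ the two radial equations are coupled through $\mu=\lambda-2m/r^2$. Where $\mu>0$, the signs of a decaying solution propagate inward from infinity. If $m\lambda>0$, this stops at the zero of $\mu$. Beyond that point, however, the coupling is weaker than at zero energy, and we obtain a contradiction with $S\ge0$.

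\subsubsection{The translation modes}
The fields $\partial_jV$ fail logarithmically to be in $L^2$. We split them into dyadic pieces with $a=0$, each of which disperses, and one localized piece, which must then converge to $\partial_jV$.

\subsection{References}
The closest works are \cite{LSS} and \cite{CGP}. The latter constructs the distorted Fourier transform on $X_0$ at all energies, and contains Theorem~\ref{thm:main}(i) for $m=0$. Nonreal eigenvalues of $i\bfL$ were excluded by Weinstein-Xin \cite{WX}. The positivity of $S$, on which all our arguments rest, is due to Mironescu \cite{Mi}, and we use it in the form given by del Pino-Felmer-Kowalczyk \cite{dPFK}. For the absence of embedded eigenvalues at ground states of nonlinear Schr\"odinger equations, see \cite{CGP2,Ki}. Vortices on the hyperbolic plane and in the abelian Yang-Mills-Higgs model are treated in \cite{LS} and \cite{LPPSS}, respectively.

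\subsection{Organization of the paper}
Section~\ref{sec:spec} develops the functional calculus. Section~\ref{sec:growth} contains the general growth bound. Singular spectrum is excluded in Section~\ref{sec:sing}, and the two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:local}.

\subsection{Notation and conventions}
We write $\|\cdot\|$ for the $L^2$ norm and for operator norms, $\langle\cdot,\cdot\rangle$ for the Hermitian inner product, and $u\cdot v=u_1v_1+u_2v_2$. Further, $\jap s=\sqrt{1+s^2}$ and $D_R=\{|x|<R\}$. The polar components of a field are denoted by $u=\alpha e_r+\beta e_\theta$. Finally, $\sigma:=i\bfJ$ is a selfadjoint involution, and $\calH:=i\bfL=\sigma S$.

\section{Spectral properties of the linearized operator}\label{sec:spec}

\subsection{Basics}
The operator $S$ is selfadjoint on $H^2$, with form domain $H^1$ and form
\[
Q(u)=\int_{\R^2}\bigl(|\nabla u|^2-(1-\rho^2)|u|^2+2\rho^2|\alpha|^2\bigr)\ud x.
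\]
We have
\begin{equation}\label{eq:split}
S=S_0+B,\qquad S_0=-\Delta+2\rho^2-1,\qquad Bu=\rho^2(\alpha e_r-\beta e_\theta).
\end{equation}
Here $S_0$ commutes with $\bfJ$, $B$ anticommutes with $\bfJ$, and $\|B\|=1$. As a bounded perturbation of the skew-adjoint operator $\bfJ S_0$, the operator $\bfL$ generates a strongly continuous group. This group conserves $Q$ on $H^2$.

Let $\calE$ be the Hilbert space of all $u\in H^1_{\rm loc}(\R^2;\C^2)$ with
\[
\|u\|_\calE^2:=\|\nabla u\|^2+\|\jap r^{-1}u\|^2+\|\alpha\|^2<\infty.
\]
The form $Q$ is bounded on $\calE$. From \eqref{eq:rho} and \eqref{eq:rhoasy} we get
\begin{equation}\label{eq:Vbounds}
|\nabla V|\lesssim\jap r^{-1},\qquad|\nabla^2V|\lesssim\jap r^{-2},\qquad|e_r\cdot\partial_jV|\lesssim\jap r^{-3},
\end{equation}
so $\partial_jV\in\calE$. Moreover, for $c\in\C^2$ and $R\to\infty$,
\begin{equation}\label{eq:Vlog}
\|c\cdot\nabla V\|_{L^2(D_R)}^2=\pi|c|^2\bigl(\log R+\calO(1)\bigr).
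\end{equation}
The next result is stated in \cite{dPFK} for $\R^2$-valued fields and an equivalent norm. It extends to our setting because $Q(u)=Q(\Re u)+Q(\Im u)$.

\begin{thm}[\cite{dPFK}]\label{thm:dpfk}
$Q\ge0$ on $\calE$, and $Q(u)=0$ if and only if $u=c\cdot\nabla V$ with $c\in\C^2$.
\end{thm}

In particular $S\ge0$, and $\ker S=\{0\}$ by \eqref{eq:Vlog}.

\subsection{A functional calculus}
Set $W:=\sigma S^{1/2}\colon H^1\to X$. This operator has dense range.

\begin{lemma}\label{lem:A}
The operator $A:=S^{1/2}\sigma S^{1/2}$ is selfadjoint on $H^2$ and injective. The form domain of $\jap A$ is $H^1$, and
\begin{equation}\label{eq:heinz}
S-1\le\jap A\le S+1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ preserves $H^1$, the operator $A_1:=(S+1)^{1/2}\sigma(S+1)^{1/2}$ is a symmetric bijection from $H^2$ onto $X$, hence selfadjoint. The difference $R:=(S+1)^{1/2}-S^{1/2}$ is bounded from $X$ to $H^1$. Therefore $S^{1/2}\sigma R$, $(S+1)^{1/2}\sigma R$ and their adjoints are bounded on $X$, and so is
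\[
A_1-A=R\sigma(S+1)^{1/2}+S^{1/2}\sigma R.
\]
Thus $A$ is selfadjoint. It is injective because $S$ is.

Let $w\in H^2$ and $v=S^{1/2}w$. By \eqref{eq:split},
\[
\|Aw\|^2=Q(\sigma v)=Q(v)-2\langle Bv,v\rangle,\qquad Q(v)=\|Sw\|^2,\qquad|\langle Bv,v\rangle|\le\langle Sw,w\rangle.
\]
Hence $\|(S-1)w\|\le\|\jap Aw\|\le\|(S+1)w\|$. The operator monotonicity of the square root \cite{Ka} gives $|S-1|\le\jap A\le S+1$ in the sense of forms, including the inclusions of the form domains.
\end{proof}

By Lemma~\ref{lem:A}, every bounded Borel function $F$ satisfies $\|F(A)\|_{H^1\to H^1}\lesssim\sup|F|$. Let $\calA$ be the algebra of bounded Borel functions on $\R$ with $F(\lambda)-F(0)=\calO(|\lambda|)$, and put
\[
[F]:=\sup_{\lambda\ne0}\Gamma(|\lambda|)\,|F(\lambda)-F(0)|,\qquad \widetilde F(\lambda):=\frac{F(\lambda)-F(0)}\lambda.
\]
By \eqref{eq:heinz}, $\Theta:=S^{1/2}(1+\jap A)^{-1/2}$ is a contraction. For $F\in\calA$ we define
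\begin{equation}\label{eq:defF}
F(\calH):=F(0)+\sigma\Theta\,(1+\jap A)\widetilde F(A)\,\Theta^*.
\end{equation}
All these operators are reduced by the sectors $X_m$.

\begin{prop}\label{prop:calc}
For $F\in\calA$, the operator $F(\calH)$ is the unique bounded operator with
\begin{equation}\label{eq:inter}
F(\calH)W=WF(A)\quad\text{on }H^1.
\end{equation}
The map $F\mapsto F(\calH)$ is an algebra homomorphism with the following properties.
\begin{enumerate}
\item[(a)] $\|F(\calH)-F(0)\|\le[F]$.
\item[(b)] If $\sup_n[F_n]<\infty$, $F_n(0)\to F(0)$, and $F_n\to F$ outside a null set for the spectral measure of $A$, then $F_n(\calH)\to F(\calH)$ strongly.
\item[(c)] $\spec(\calH)\subset\R$. The functions $(\lambda-z)^{-1}$, $z\notin\R$, and $e^{-it\lambda}$ are mapped to $(\calH-z)^{-1}$ and $e^{t\bfL}$.
\item[(d)] $\|e^{t\bfL}u-u\|\lesssim\jap t\,Q(u)^{1/2}$ for $u\in H^1$.
\end{enumerate}
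\end{prop}

\begin{proof}
For $u\in H^1$, the definition reads
\begin{equation}\label{eq:defF2}
F(\calH)u=F(0)u+W\widetilde F(A)S^{1/2}u.
\end{equation}
Taking $u=Ww$ gives \eqref{eq:inter} for $w\in H^2$, and then for $w\in H^1$ by continuity. Uniqueness and the homomorphism property follow because $W$ has dense range. Parts (a) and (b) follow from \eqref{eq:defF} and the spectral theorem for $A$.

If $v\in H^2$ and $Av\in H^1$, then $Wv\in H^1$ and $S^{1/2}Wv=Av\in H^1$. Thus $Wv\in H^2$ and $\calH Wv=WAv$. Let $F(\lambda)=(\lambda-z)^{-1}$. Taking $v=F(A)w$ with $w\in H^1$, we find $(\calH-z)F(\calH)=1$ on the range of $W$, and hence on $X$ since $\calH$ is closed. If $\calH u=zu$, then $Q(u)=z\langle\sigma u,u\rangle$. As $Q(u)$ and $\langle\sigma u,u\rangle$ are real, $Q(u)=0$ and $u=0$. So $F(\calH)=(\calH-z)^{-1}$. Similarly, $We^{-itA}w$ is a classical solution of $\partial_tu=\bfL u$ for $w$ in the domain of $A^2$, which completes the proof of (c).

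Part (d) follows from \eqref{eq:defF2}, \eqref{eq:heinz} and $(1+\jap\lambda)^{1/2}|e^{-it\lambda}-1|\lesssim\jap t|\lambda|$.
\end{proof}

If $0\notin\partial E$, then $\mathbf 1_E\in\calA$, and we set $P_E:=\mathbf 1_E(\calH)$.

\subsection{Wave packets far from the vortex}
For $\xi\ge0$ let $h(\xi):=\sigma\diag(\xi^2+2,\xi^2)$. This matrix has eigenvalues $\pm\lambda(\xi)$, where $\lambda(\xi)=\xi\sqrt{\xi^2+2}$.

\begin{lemma}\label{lem:packets}
For $m\in\Z$ and $\xi\ge0$ there are isometries $T_n\colon\C^2\to X_m$, with range in $H^2$, such that $\|\calH T_n-T_nh(\xi)\|\to0$. Moreover, $\|F(\calH)T_n-T_nF(h(\xi))\|\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $F(s)=e^{-its}$;
\item[(b)] $F(s)=(s-z)^{-1}$, locally uniformly in $z\notin\R$;
\item[(c)] $\xi>0$ and $F=\mathbf 1_E$, where $0,\pm\lambda(\xi)\notin\partial E$.
\end{enumerate}
\end{lemma}

\begin{proof}
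Fix $\eta\in C_c^\infty((1,2))$ with $\int|\eta|^2=1$ and set
\[
T_nc:=(2\pi nr)^{-1/2}\eta(r/n)\,e^{i\xi r+im\theta}(c_1e_r+c_2e_\theta).
\]
Then $\sigma T_n=T_n\sigma$, and $\|ST_n-T_n\diag(\xi^2+2,\xi^2)\|=\calO(1/n)$ by \eqref{eq:rhoasy}. This proves the first claim. Cases (a) and (b) follow from Duhamel's formula and the resolvent identity.

In case (c), let $h(\xi)c=\nu c$. The function $G(s):=(F(s)-F(\nu))/(s-\nu)$, extended by $G(\nu)=0$, belongs to $\calA$. Applying the homomorphism to $(F(s)-F(\nu))(s-i)^{-1}=G(s)\frac{s-\nu}{s-i}$ shows that $F(\calH)-F(\nu)=G(\calH)(\calH-\nu)$ on $H^2$. Hence $(F(\calH)-F(\nu))T_nc\to0$. The eigenvectors of $h(\xi)$ span $\C^2$, and (c) follows.
\end{proof}

\section{Growth of the norm for nonnegative Hamiltonians}\label{sec:growth}

The result of this section does not involve the vortex.

\begin{thm}\label{thm:abstract}
Let $J$ be an operator on a Hilbert space with $J^*=-J$ and $J^2=-1$. Let $S_0$ be selfadjoint, with spectral projections commuting with $J$, and let $B$ be bounded and selfadjoint with $JB=-BJ$. If $S:=S_0+B\ge0$ and $\|B\|\le b$, then
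\[
\|e^{tJS}\|\le b|t|+\sqrt{1+b^2t^2}\qquad\text{for all }t\in\R.
\]
\end{thm}

For a bounded selfadjoint $M$, put $M^{\pm}:=\frac12(M\mp JMJ)$. These are selfadjoint, $M^+$ commutes with $J$, and $M^-$ anticommutes with $J$.

\begin{lemma}\label{lem:flow}
Under the assumptions of Theorem~\ref{thm:abstract}, suppose that $S$ is bounded. Then
\begin{equation}\label{eq:flow}
G'(y)=-G(y)B(y),\qquad G(0)=1,\qquad S(y):=G(y)^*SG(y),\quad B(y):=S(y)^-,
\end{equation}
has a solution for all $y\ge0$. The operators $G(y)$ are invertible, and
\begin{equation}\label{eq:flowprop}
G(y)^{-1}JS\,G(y)=JS(y),\qquad\|B(y)\|\le\frac b{1+2by}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:flow} is a polynomial in $G$ and $G^*$, so there is a maximal smooth solution in the space of bounded operators. It is invertible, since it solves a linear equation with continuous coefficient $B(y)$. From $(GJG^*)'=-G(B(y)J+JB(y))G^*=0$ we get $G^{-1}J=JG^*$, and hence the identity in \eqref{eq:flowprop}.

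Write $S_0(y):=S(y)^+$. We have $S'(y)=-B(y)S(y)-S(y)B(y)$, and $B(y)^2$ commutes with $J$. Therefore
\[
B'(y)=-B(y)S_0(y)-S_0(y)B(y).
\]
Since $S(y)\ge0$, we also have
\[
S_0(y)-B(y)=J^*S(y)J\ge0.
\]
Let $n(y):=\|B(y)\|$, a locally Lipschitz function, and fix $y>0$. The spectrum of $B(y)$ is symmetric because $J^*B(y)J=-B(y)$. So there are unit vectors $v_j$ with $(B(y)-n(y))v_j\to0$, and they satisfy $\liminf_j\langle S_0(y)v_j,v_j\rangle\ge n(y)$. For small $\tau>0$, uniformly in $j$,
\[
n(y-\tau)\ge\langle B(y-\tau)v_j,v_j\rangle=\langle B(y)v_j,v_j\rangle+2\tau\Re\langle S_0(y)v_j,B(y)v_j\rangle+\calO(\tau^2).
\]
Letting $j\to\infty$ gives $n(y-\tau)\ge n(y)+2\tau n(y)^2+\calO(\tau^2)$. Thus $n'\le-2n^2$ almost everywhere, and integration yields the bound in \eqref{eq:flowprop}. In particular $\|G(y)\|\le e^{by}$, so the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
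We may assume $b>0$ and, replacing $J$ by $-J$ if necessary, $t>0$. Suppose first that $S$ is bounded. Let $(x(s),y(s))$ be a $C^1$ path in $\{y\ge0\}$ from $(0,0)$ to $(t,0)$. Given $u_0$, the curve
\[
u(s):=G(y(s))^{-1}e^{x(s)JS}u_0
\]
joins $u_0$ to $e^{tJS}u_0$. By Lemma~\ref{lem:flow},
\[
\dot u=\dot x\,JS_0(y)u+(\dot y+\dot xJ)B(y)u.
\]
The operator $JS_0(y)$ is skew-adjoint, and $\|\dot y+\dot xJ\|=(\dot x^2+\dot y^2)^{1/2}$. With $c:=1/(2b)$, Gronwall's inequality and \eqref{eq:flowprop} give
\begin{equation}\label{eq:length}
\log\|e^{tJS}\|\le\int\frac{(\dot x^2+\dot y^2)^{1/2}}{2(y+c)}\ud s.
\end{equation}
Let $s_0:=\arctan(bt)$ and $R:=c/\cos s_0$, and choose the circular arc
\[
x(s)=\tfrac t2+R\sin s,\qquad y(s)=R\cos s-c,\qquad|s|\le s_0.
\]
The right-hand side of \eqref{eq:length} becomes
\[
\int_0^{s_0}\frac{\mathrm ds}{\cos s}=\log(\tan s_0+\sec s_0)=\log\bigl(bt+\sqrt{1+b^2t^2}\bigr).
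\]

In general, let $\Pi_n:=\mathbf 1_{[-n,n]}(S_0)$. The bounded case applies to $S_n:=S_0\Pi_n+\Pi_nB\Pi_n=\Pi_nS\Pi_n\ge0$. The unitary groups $e^{tJS_0\Pi_n}$ converge strongly to $e^{tJS_0}$, and $\Pi_nB\Pi_n\to B$ strongly. So each term of the Dyson series of $e^{tJS_n}$ converges strongly to the corresponding term for $e^{tJS}$. The $k$-th term has norm at most $(bt)^k/k!$. Hence $e^{tJS_n}\to e^{tJS}$ strongly, and the bound passes to the limit.
\end{proof}

\section{Absence of singular spectrum}\label{sec:sing}

We return to the vortex. Complex conjugation maps $X_m$ to $X_{-m}$ and anticommutes with $\calH$ and $A$. It is therefore enough to consider energies $\lambda>0$, for all $m\in\Z$.

\subsection{The radial system}
Let
\[
L_1:=-\partial_r^2-r^{-1}\partial_r+r^{-2}+\rho^2-1,\qquad L_2:=L_1+2\rho^2.
\]
Since $L_1\rho=0$, we have
\begin{equation}\label{eq:factor}
-L_1g=\frac1{r\rho}\bigl(r\rho^2(g/\rho)'\bigr)'.
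\end{equation}
Identify $u=e^{im\theta}(pe_r+iqe_\theta)$ with $(p,q)$. Then
\begin{equation}\label{eq:modes}
\sigma(p,q)=-(q,p),\qquad\partial_\theta(p,q)=i(mp-q,\,mq-p).
\end{equation}
The equation $\calH u=zu$, that is, $Su=z\sigma u$, becomes
\begin{equation}\label{eq:system}
-L_1p=\Bigl(2\rho^2+\frac{m^2}{r^2}\Bigr)p+\mu q,\qquad-L_1q=\frac{m^2}{r^2}q+\mu p,\qquad\mu:=z-\frac{2m}{r^2}.
\end{equation}
In terms of $\phi:=\sqrt r\,(p,q)^t$,
\begin{equation}\label{eq:phi}
\phi''=(M(z)+N(r))\phi,\qquad M(z)=\begin{bmatrix}2&z\\z&0\end{bmatrix},
\end{equation}
where $N(r)$ is real, independent of $z$, and $|N(r)|\le C_mr^{-2}$. For $z$ near $\lambda>0$, the eigenvalues of $M(z)$ are $\kappa^2$ and $-k^2$, with
\[
\kappa=\bigl(\sqrt{1+z^2}+1\bigr)^{1/2},\qquad k=\bigl(\sqrt{1+z^2}-1\bigr)^{1/2}.
\]
For $z=\lambda$, the corresponding eigenvectors $\mathbf v_1=(\kappa^2,\lambda)^t$ and $\mathbf v_2=(-\lambda,\kappa^2)^t$ are orthogonal. The exponents $\pm\kappa,\pm ik$ are distinct and $N$ is integrable at infinity. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, equation \eqref{eq:phi} with $z=\lambda$ has a fundamental system
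\begin{equation}\label{eq:levinson}
e^{\pm\kappa r}(\mathbf v_1+o(1)),\qquad e^{\pm ikr}(\mathbf v_2+o(1)),\qquad r\to\infty,
\end{equation}
with the corresponding asymptotics for the first derivatives.

\subsection{Embedded eigenvalues}

\begin{prop}\label{prop:noev}
The operator $\calH$ has no eigenvalues.
\end{prop}

\begin{proof}
The spectrum is real and $\ker\calH=\ker S=\{0\}$. So suppose that $\calH u=\lambda u$ with $\lambda>0$ and $0\ne u\in H^2\cap X_m$. By elliptic regularity, $u$ is smooth. As $\phi\in L^2$, it is a multiple of the decaying solution in \eqref{eq:levinson}. That solution is real, being determined by its asymptotics. We may thus assume that $p,q$ are real, positive for large $r$, and exponentially decaying together with $p',q'$.

Let $r_0:=\sqrt{2m/\lambda}$ if $m>0$, and $r_0:=0$ otherwise, so that $\mu>0$ on $(r_0,\infty)$. We claim that $p,q>0$ on $(r_0,\infty)$. If not, $pq$ has a largest zero $r_1>r_0$. On $(r_1,\infty)$ both right-hand sides in \eqref{eq:system} are positive. By \eqref{eq:factor}, the function $r\rho^2(p/\rho)'$ is strictly increasing there. It tends to zero at infinity, so it is negative. Thus $p/\rho$ is positive and decreasing on $(r_1,\infty)$, whence $p(r_1)>0$. In the same way $q(r_1)>0$. This contradiction proves the claim.

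On $(0,r_0]$ we have $|\mu|\le2|m|/r^2$. Consequently,
\begin{equation}\label{eq:sign}
\mu pq+2r^{-2}|mpq|\ge0\quad\text{on }(0,\infty),
\end{equation}
with strict inequality on $(r_0,\infty)$.

Now set $\tilde u:=e^{i|m|\theta}(|p|e_r+i|q|e_\theta)$. By \eqref{eq:modes}, $|\partial_\theta u|^2=(m^2+1)(p^2+q^2)-4mpq$, and so
\[
|\nabla\tilde u|^2=|\nabla u|^2-4r^{-2}\bigl(|mpq|-mpq\bigr)\le|\nabla u|^2\quad\text{almost everywhere}.
\]
Since $\tilde u$ is bounded and locally Lipschitz away from the origin, $\tilde u\in H^1(\R^2)$. The terms of $Q$ without derivatives are the same for $u$ and $\tilde u$, and $Q(u)=\lambda\langle\sigma u,u\rangle=-2\lambda\int pq\ud x$. By \eqref{eq:sign},
\[
Q(\tilde u)=-2\int_{\R^2}\bigl(\mu pq+2r^{-2}|mpq|\bigr)\ud x<0.
\]
This contradicts Theorem~\ref{thm:dpfk}.
\end{proof}

\subsection{Absolute continuity}
We follow Agmon's compactness scheme \cite{Ag} in each sector.

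\begin{prop}\label{prop:ac}
The spectrum of $A$ is purely absolutely continuous.
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(\R^2)\cap X_m$ and $u_z:=(\calH-z)^{-1}f$. As $f$ and $m$ vary, the vectors $S^{1/2}f$ span a dense subspace of $X$. By \eqref{eq:inter},
\[
\langle(A-z)^{-1}S^{1/2}f,S^{1/2}f\rangle=\langle\sigma(f+zu_z),f\rangle.
\]
The singular part of a finite measure is carried by the set of $\lambda$ at which its Borel transform is unbounded along $z=\lambda+i\varepsilon$, $\varepsilon\to0+$; see \cite[Section 3.4]{Te}. Moreover, $0$ is not an eigenvalue of $A$. It thus suffices to show that for each $\lambda>0$ the fields $u_{\lambda+i\varepsilon}$ stay bounded in $L^2$ of a disk containing the support of $f$.

Let $\Pi_1(z),\Pi_2(z)$ be the eigenprojections of $M(z)$ for $\kappa^2,-k^2$, and set $K:=\kappa\Pi_1-ik\Pi_2$, so that $K^2=M$. For small $\varepsilon>0$ we have $\Re\kappa>0$ and $\Im k>0$. Hence $e^{-sK}$ decays as $s\to\infty$, and $|e^{-sK}|+|K^{-1}|\le C$ uniformly in $s\ge0$ and $\varepsilon$. Let $D_R$ contain the support of $f$. The profile $\phi$ of $u_z$ lies in $H^1(R,\infty)$, so it is a bounded solution of \eqref{eq:phi} on $[R,\infty)$. Therefore, for some $c\in\C^2$,
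\[
\phi(r)=e^{-(r-R)K}c-\frac12K^{-1}\int_R^\infty e^{-|r-s|K}N(s)\phi(s)\ud s,
\]
and hence
\[
\phi'(r)+K\phi(r)=-\int_r^\infty e^{-(s-r)K}N(s)\phi(s)\ud s.
\]
Evaluating the first formula at $r=R$ to bound $c$, we get $\sup_{r\ge R}|\phi|\le C|\phi(R)|+CR^{-1}\sup_{r\ge R}|\phi|$. Fixing $R$ large, we conclude that uniformly in $\varepsilon$,
\begin{equation}\label{eq:radiation}
|\phi(r)|+r\,|\phi'(r)+K\phi(r)|\le C|\phi(R)|,\qquad r\ge R.
\end{equation}

Suppose that $\nu_n:=\|u_{z_n}\|_{L^2(D_{R+1})}\to\infty$ along $z_n=\lambda+i\varepsilon_n\to\lambda$. The fields $v_n:=u_{z_n}/\nu_n$ solve $(S-z_n\sigma)v_n=\sigma f/\nu_n$. By interior elliptic estimates they are uniformly bounded on $\{|x|=R\}$, and then on $\{|x|\ge R\}$ by \eqref{eq:radiation}. So they are bounded in $L^2_{\rm loc}(\R^2)$, and thus in $H^2_{\rm loc}(\R^2)$. A subsequence converges in $H^1_{\rm loc}$ to a smooth solution $v$ of $Sv=\lambda\sigma v$ with $\|v\|_{L^2(D_{R+1})}=1$. Its profile $\phi$ is bounded and satisfies $\phi'+K(\lambda)\phi=\calO(1/r)$.

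The potential of $S-\lambda\sigma$ is a Hermitian matrix, so Green's formula on $D_r$ gives $\Im(\phi'\cdot\bar\phi)=0$. It follows that
\[
k|\Pi_2(\lambda)\phi|^2=-\Im(K(\lambda)\phi\cdot\bar\phi)=\calO(1/r).
\]
Thus neither the growing nor the oscillating solutions in \eqref{eq:levinson} occur in $\phi$. Hence $v\in L^2$, and $v\in H^2$ by the equation. This contradicts Proposition~\ref{prop:noev}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It suffices to prove the upper bounds on $X$ and the lower bounds on an arbitrary sector $X_m$.

\medskip\noindent\emph{Part (i).}
By Lemma~\ref{lem:packets}, every real number $\pm\lambda(\xi)$ is an approximate eigenvalue of $\calH$ on $X_m$. Now apply Propositions~\ref{prop:calc}(c) and~\ref{prop:noev}.

\medskip\noindent\emph{Part (ii).}
The upper bound is Theorem~\ref{thm:abstract} applied to \eqref{eq:split}, with $b=1$. By Lemma~\ref{lem:packets}(a) with $\xi=0$, the norm of $e^{t\bfL}$ on $X_m$ is at least that of
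\[
e^{-ith(0)}=\begin{bmatrix}1&0\\-2t&1\end{bmatrix},
\]
whose singular values are $\sqrt{1+t^2}\pm|t|$.

\medskip\noindent\emph{Part (iii).}
The stated properties of $P_E=\mathbf 1_E(\calH)$ follow from Propositions~\ref{prop:calc} and~\ref{prop:ac}. Let $I$ have endpoints $a_1<a_2$. By \eqref{eq:stone} and \eqref{eq:inter}, $P_I(\varepsilon)=F_\varepsilon(\calH)$, where
\[
F_\varepsilon(s)=\frac1\pi\int_I\frac{\varepsilon\ud\lambda}{(s-\lambda)^2+\varepsilon^2},\qquad\pi F_\varepsilon'(s)=\frac\varepsilon{(s-a_1)^2+\varepsilon^2}-\frac\varepsilon{(s-a_2)^2+\varepsilon^2}.
\]
We have $0\le F_\varepsilon\le1$, and $F_\varepsilon\to\mathbf 1_I$ off $\{a_1,a_2\}$. If $0\notin\{a_1,a_2\}$, then $F_\varepsilon'$ is uniformly bounded near $0$, so $\sup_\varepsilon[F_\varepsilon]<\infty$. By Propositions~\ref{prop:calc}(b) and~\ref{prop:ac}, $P_I(\varepsilon)\to P_I$ strongly.

If $0\in\{a_1,a_2\}$, we use Lemma~\ref{lem:packets}(b) with $\xi=0$. As $h(0)^2=0$, it gives on $X_m$
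\[
\|P_I(\varepsilon)\|\ge\|F_\varepsilon(0)+F_\varepsilon'(0)h(0)\|\ge2|F_\varepsilon'(0)|=\frac2{\pi\varepsilon}+\calO(\varepsilon).
\]
By the uniform boundedness principle, there is not even a weak limit.

\medskip\noindent\emph{Part (iv).}
The function $\Gamma$ is decreasing, so \eqref{eq:away} follows from Proposition~\ref{prop:calc}(a) with $F(s)=e^{-its}\mathbf 1_E(s)$. For the lower bounds, let $\xi>0$ and $\lambda=\lambda(\xi)$. Then $\jap\lambda=1+\xi^2$, so
\[
h(\xi)=i\lambda\begin{bmatrix}0&\Gamma(\lambda)^{-1}\\-\Gamma(\lambda)&0\end{bmatrix},\qquad h(\xi)^2=\lambda^2.
\]
If both $\pm\lambda$ are interior points of $E$, then Lemma~\ref{lem:packets}(a),(c) with $t=\pi/(2\lambda)$ gives
\[
\|e^{t\bfL}P_E\|\ge\|e^{-ith(\xi)}\|=\|\lambda^{-1}h(\xi)\|=\Gamma(\lambda).
\]
If $E$ is an interval away from $0$ that has $\pm\lambda$ in its interior for one choice of sign, then Lemma~\ref{lem:packets}(c) gives
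\[
\|P_E\|\ge\bigl\|\tfrac12\bigl(1\pm\lambda^{-1}h(\xi)\bigr)\bigr\|=\tfrac12\bigl(\Gamma(\lambda)+\Gamma(\lambda)^{-1}\bigr)=\frac{\jap\lambda}\lambda.
\]
Here we used that the norm of a matrix of rank one equals its Hilbert-Schmidt norm. In both cases we let $\lambda\to\delta+$. \qed

\begin{rem}\label{rem:symmetric}
On $X_0$ one has $\|P_E\|\le C$, and hence $\|e^{t\bfL}P_E\|\le 2C\jap t$, uniformly over all $E=-E$ with $0\notin\partial E$. Indeed, $S=\diag(L_2,L_1)$ in the components $(\alpha,\beta)$. The reflection $\beta\mapsto-\beta$ anticommutes with $A$ and $W$, so $P_E$ is diagonal. Its two entries have the same norm, because $P_E^*=\sigma P_E\sigma$ by \eqref{eq:defF}. Since $L_2\ge c_0>0$ (see \cite[Section 2.2]{LSS}), we can write $\beta e_\theta=Ww$ with $w=i(L_2^{-1/2}\beta)e_r$. Then \eqref{eq:inter} gives $\|P_E(\beta e_\theta)\|\lesssim\|w\|_{H^1}\lesssim\|\beta\|$.
\end{rem}

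\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Let $\calE_\perp$ consist of the fields in $\calE$ whose component in the sector $m=0$ vanishes. For $f=\alpha e_r+\beta e_\theta$ put $\|f\|_*:=\|\jap r\alpha\|+\|\beta\|$. Since $\bfJ f=\beta e_r-\alpha e_\theta$,
\begin{equation}\label{eq:dual}
\int_{\R^2}|\bfJ f\cdot v|\ud x\le\|f\|_*\|v\|_\calE.
\end{equation}
We first record a standard quantitative form of Theorem~\ref{thm:dpfk}.

\begin{lemma}\label{lem:coercive}
Every $u\in\calE_\perp$ can be written as $u=c\cdot\nabla V+v$ with $\|v\|_\calE^2\lesssim Q(u)$.
\end{lemma}

\begin{proof}
In a sector $m\ne0$, \eqref{eq:modes} and $4|mpq|\le\frac14m^2|q|^2+16|p|^2$ give $|\partial_\theta u|^2\ge\frac74|q|^2-16|p|^2$. Choose $R$ so that $1-\rho^2\le\frac65r^{-2}$ and $2\rho^2-14r^{-2}\ge1$ for $r\ge R$. In that region the integrand of $Q$ is at least
\[
|\partial_ru|^2+\tfrac15r^{-2}\bigl(|\partial_\theta u|^2+|q|^2\bigr)+|p|^2.
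\]
Summing over $m\neq0$, we obtain
\begin{equation}\label{eq:garding}
\|u\|_\calE^2\lesssim Q(u)+\|u\|_{L^2(D_R)}^2,\qquad u\in\calE_\perp.
\end{equation}
Let $v$ be the $\calE$-orthogonal projection of $u$ onto the complement of $\partial_1V,\partial_2V$. Then $Q(v)=Q(u)$ by Theorem~\ref{thm:dpfk}. If the claimed bound failed, there would be such fields $v_n$ with $\|v_n\|_\calE=1$, $Q(v_n)\to0$ and $v_n\rightharpoonup v_\infty$. By weak lower semicontinuity $Q(v_\infty)=0$, so $v_\infty=0$. Then $v_n\to0$ in $L^2(D_R)$, contrary to \eqref{eq:garding}.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $f\in H^2\cap X_\perp$ with $\jap rf\in X$ and $a(f)=0$. Then $f=Ww$ with $\|w\|_{H^1}\lesssim\|f\|_*$, and
\[
\|e^{t\bfL}f\|\lesssim\|f\|_*,\qquad\|e^{t\bfL}f\|_{H^2}\lesssim\|f\|_*+\|f\|_{H^2},\qquad\lim_{t\to\pm\infty}\|e^{t\bfL}f\|_{L^\infty}=0.
\]
\end{lemma}

\begin{proof}
Given $u\in H^1$, decompose its component in $X_\perp$ as in Lemma~\ref{lem:coercive}. Since $a(f)=0$, \eqref{eq:dual} yields
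\[
|\langle\sigma f,u\rangle|=|\langle\sigma f,v\rangle|\lesssim\|f\|_*\|S^{1/2}u\|.
\]
By the Riesz representation theorem, there is $w\in X$ with $\|w\|\lesssim\|f\|_*$ and $\langle\sigma f,u\rangle=\langle w,S^{1/2}u\rangle$ for all $u\in H^1$. Thus $w\in H^1$, $Ww=f$, and $\|w\|_{H^1}\lesssim\|w\|+\|f\|$. The $L^2$ bound follows from $e^{t\bfL}f=We^{-itA}w$. As $\calH f=WS^{1/2}f$, we also have $\calH e^{t\bfL}f=We^{-itA}S^{1/2}f$, and hence
\begin{equation}\label{eq:H2}
\sup_t\|e^{t\bfL}f\|_{H^2}\lesssim\|w\|+\|f\|_{H^2}.
\end{equation}

The estimate \eqref{eq:H2} holds equally for the tails of the angular Fourier series of $f$ and $w$. Since $H^2\subset L^\infty$, it suffices to prove the last assertion for $f\in X_m$. By Proposition~\ref{prop:ac} and the Riemann-Lebesgue lemma, $u(t):=We^{-itA}w$ tends to zero weakly. By \eqref{eq:H2}, it does so uniformly on compact sets. Finally, $|u(t)|$ is radial, so $|u(t,x)|^2\lesssim|x|^{-1}\|u(t)\|\,\|\nabla u(t)\|$. This is small for large $|x|$, uniformly in $t$.
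\end{proof}

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $k\ge0$ let $\chi_k(r):=\gamma_k\chi(2^{-k}r)$, where $\gamma_k$ is chosen so that $\int_0^\infty\chi_k(\rho^2)'\ud r=1$. By \eqref{eq:rhoasy}, $\gamma_k=1+\calO(4^{-k})$. Since $\bfJ\partial_1V\cdot\partial_2V=-\rho\rho'/r$, the definition \eqref{eq:a} gives
\begin{equation}\label{eq:normal}
a(\chi_k\,c\cdot\nabla V)=c,\qquad c\in\C^2.
\end{equation}

\begin{lemma}\label{lem:special}
Let $|c|=1$ and $Z:=c\cdot\nabla V$. Then
\[
\|e^{t\bfL}(\chi_0Z)\|\lesssim\sqrt{\log(2+|t|)},\qquad\lim_{t\to\pm\infty}\|e^{t\bfL}(\chi_0Z)-Z\|_{L^\infty}=0.
\]
\end{lemma}

\begin{proof}
Set $Z_k:=\chi_kZ$ and $d_k:=Z_{k+1}-Z_k$. Since $SZ=0$, we have $SZ_k=-[\Delta,\chi_k]Z$ and $Q(Z_k)=\int|\nabla\chi_k|^2|Z|^2\ud x$. From \eqref{eq:Vbounds}, \eqref{eq:normal} and $\gamma_{k+1}-\gamma_k=\calO(4^{-k})$ we infer
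\begin{equation}\label{eq:dyadic}
Q(Z_k)\lesssim4^{-k},\qquad\|Z_k\|_*\lesssim\sqrt{k+1},\qquad\|d_k\|_*+\|d_k\|_{H^2}\lesssim1,\qquad a(d_k)=0.
\end{equation}
For every $n\ge0$,
\begin{equation}\label{eq:telescope}
e^{t\bfL}Z_0=Z_n+\bigl(e^{t\bfL}Z_n-Z_n\bigr)-e^{t\bfL}(Z_n-Z_0).
\end{equation}
By Proposition~\ref{prop:calc}(d), the middle term is $\calO(2^{-n}\jap t)$ in $L^2$. The other two are $\calO(\sqrt{n+1})$ by \eqref{eq:dyadic} and Lemma~\ref{lem:zero}. Choosing $2^n\simeq\jap t$ proves the $L^2$ bound.

Next we estimate $u:=e^{t\bfL}d_k$, uniformly in $t$. By Lemma~\ref{lem:zero}, $\|u\|_{H^2}\lesssim1$ and $u=We^{-itA}w_k$ with $\|w_k\|\lesssim1$. Moreover, $Q(u)=Q(d_k)\lesssim4^{-k}$, so Lemma~\ref{lem:coercive} gives $u=c'\cdot\nabla V+v$ with $\|v\|_\calE\lesssim2^{-k}$. By \eqref{eq:normal}, $c'=a(\chi_ku)-a(\chi_kv)$. Using \eqref{eq:dyadic} for $Z=\partial_jV$, and \eqref{eq:dual}, we find
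\begin{align*}
|a(\chi_ku)|&\lesssim\sum_j\bigl|\langle e^{-itA}w_k,S^{1/2}(\chi_k\partial_jV)\rangle\bigr|\lesssim2^{-k},\\
|a(\chi_kv)|&\lesssim\sum_j\|\chi_k\partial_jV\|_*\|v\|_\calE\lesssim\sqrt{k+1}\,2^{-k}.
\end{align*}
Hence $\|\nabla u\|\lesssim\sqrt{k+1}\,2^{-k}$. The Gagliardo-Nirenberg inequalities now give
\[
\|u\|_{L^\infty}\lesssim\|u\|_{L^4}^{1/2}\|\nabla u\|_{L^4}^{1/2}\lesssim\|u\|_{H^2}^{1/2}\|\nabla u\|^{1/2}\lesssim(k+1)^{1/4}2^{-k/2}.
\]
Letting $n\to\infty$ in \eqref{eq:telescope} with $t$ fixed, we obtain
\[
e^{t\bfL}Z_0=Z-\sum_{k\ge0}e^{t\bfL}d_k,
\]
where the series converges in $L^\infty$ uniformly in $t$. Each term tends to zero in $L^\infty$ as $t\to\pm\infty$, by Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \eqref{eq:dual}, $|a(f)|\lesssim\|\jap rf\|$. By \eqref{eq:normal}, Lemma~\ref{lem:zero} applies to $f-\chi_0\,a(f)\cdot\nabla V$. Together with Lemma~\ref{lem:special}, this proves \eqref{eq:conv} and \eqref{eq:logup}.

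For \eqref{eq:loglow}, let $u_T:=T^{-1}\int_0^Te^{t\bfL}f\ud t$ with $T\ge2$, and allow constants to depend on $f$. Since $\bfL u_T=T^{-1}(e^{T\bfL}f-f)$, \eqref{eq:logup} gives
\[
Q(u_T)\le\|Su_T\|\,\|u_T\|\lesssim T^{-1}\log T.
\]
By Lemma~\ref{lem:coercive}, $u_T=c_T\cdot\nabla V+v_T$ with $\|v_T\|_\calE\lesssim T^{-1/3}$. For $R=T^{1/4}$ we therefore have $\|v_T\|_{L^2(D_R)}\lesssim RT^{-1/3}\to0$. By \eqref{eq:conv}, $u_T\to a(f)\cdot\nabla V$ in $L^2(D_1)$, so $c_T\to a(f)$. In view of \eqref{eq:Vlog},
\[
\frac1T\int_0^T\|e^{t\bfL}f\|\ud t\ge\|u_T\|_{L^2(D_R)}=\Bigl(\frac{\sqrt\pi}2|a(f)|+o(1)\Bigr)\sqrt{\log T}.\qedhere
\]
\end{proof}

\end{document}
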